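\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\title{Ricci-flat metrics on complex nilmanifolds\\ and on powers of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

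\begin{document}
\maketitle

\begin{abstract}
We prove that every complex two-step nilpotent Lie group admits a left-invariant Ricci-flat pseudoriemannian metric, and that every real nilpotent Lie group $G$ has a power $G^N$ which admits one. Two factors suffice in step two, four when $G$ is metabelian, and $\dim G$ in general. No condition is placed on the center, on the dimension or on the structure constants.

On our metrics, as on those obtained from arrow-breaking involutions, gradings or filtrations, the two terms of the Ricci tensor vanish separately. We show that some real two-step groups have no metric with this property, so that the exponent two is optimal for such metrics.
\end{abstract}

\section*{Introduction}
A homogeneous Riemannian manifold with $\ric=0$ is flat \cite{AK}. In indefinite signature this rigidity disappears, and one of the basic problems is to decide which homogeneous spaces carry an invariant Ricci-flat metric. Nilpotent Lie groups are the natural testing ground. Those with rational structure constants have lattices \cite{Malcev}, and a left-invariant metric then descends to a compact quotient.

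Conti, del Barco and Rossi \cite{CdBR} constructed Ricci-flat metrics from the \emph{arrow-breaking} involutions of a nice basis. They obtained one on each nilpotent Lie algebra of dimension $\leq6$, on nice Lie algebras with large center, on the two-step Lie algebras attached to graphs and on several families of parabolic nilradicals. This led them to the following problem:

\begin{center}
\emph{is there a Ricci-flat metric on each nilpotent Lie algebra?}
\end{center}

Conti \cite{Conti} replaced nice bases with gradings and filtrations, and gave a positive answer in dimension $\leq7$, and in dimension $\leq 9$ for nice Lie algebras. Other special classes have been treated by Yan--Deng and Xiang--Yan (see the introduction of \cite{Conti}) and by Mizoguchi \cite{Mizoguchi}. If the signature is required to be Lorentzian the answer is negative, already in step two \cite{Boucetta,GB}. The general constructions of \cite{CdBR,Conti} rely on the vanishing of many structure constants in a suitable basis.

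In this paper we prove existence theorems that need no assumption of this kind. First, we answer the question affirmatively for \emph{all complex two-step nilpotent Lie algebras}, regarded as real Lie algebras (Theorem~\ref{thm:complex}). In particular, every compact complex parallelizable nilmanifold of step two has a locally homogeneous Ricci-flat metric.

Second, we show that \emph{every nilpotent Lie algebra has a Ricci-flat power}. The direct sum $\g^N$ of $N$ copies of $\g$ has a Ricci-flat metric for all $N\geq 2$ if $\g$ has step two (Theorem~\ref{thm:square}). The same holds for all $N\geq4$ if $\g$ is metabelian, which includes step three (Theorem~\ref{thm:metabelian}), and for all $N\geq\dim\g$ in general (Theorem~\ref{thm:power}). The last statement is elementary, and close in spirit to \cite{CdBR}. The point of the other two is that the exponent does not depend on the dimension.

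The results on two-step and metabelian Lie algebras rest on a fact about arbitrary skew-symmetric maps $\Lambda^2V\to Z$. There is always a symmetric (or Hermitian) tensor on $V$, of rank at least $\dim V-\dim Z$, for which the component forms of the map are null and mutually orthogonal (Proposition~\ref{prop:null}). We find it by passing to a subspace on which one operator $\ad y$ is surjective, and applying the implicit function theorem at the rank one tensor defined by $y$. This kills the first term of the Ricci tensor. In the complex two-step case, the second term vanishes because we take the metric to be Hermitian on the generators and complex bilinear on the commutator.

We do not settle the question for a single real Lie algebra, even in step two. There we obtain a positive answer when the center is large or the commutator is small (Proposition~\ref{prop:real}). We also explain why the known constructions cannot close the gap. Both our metrics and those given by the constructions of \cite{CdBR,Conti} are \emph{doubly isotropic}, meaning that the two terms of the Ricci tensor are separately zero. We prove that, for infinitely many dimensions of the commutator and of the abelianization, almost every real two-step nilpotent Lie algebra has no doubly isotropic metric (Theorem~\ref{thm:none}). A positive answer to the question will therefore have to use a cancellation between the two terms.

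\section{Doubly isotropic metrics}
\label{sec:prelim}
In this section we write the Ricci tensor in a form adapted to direct sums, and then specialize it to step two. A \emph{metric} on a real Lie algebra $\g$ is a nondegenerate symmetric bilinear form $g$ of any signature; its inverse $g^{-1}$ is an element of $\g\otimes\g$.

Given a tensor $h=\sum_r u_r\otimes v_r$ and a bilinear form $\gamma$, neither necessarily symmetric, set
\begin{equation}\label{eqn:QS}
\begin{aligned}
Q(h)&=\sum_{r,s}[u_r,u_s]\otimes[v_r,v_s],\\
S(h,\gamma)(x,x')&=\sum_r\gamma([x,u_r],[x',v_r]).
\end{aligned}
\end{equation}
By multilinearity, these expressions do not depend on how $h$ is written. The Ricci tensor of a metric on a nilpotent Lie algebra is
\begin{equation}\label{eqn:ricci}
\begin{split}
\ric(x,x')&=\tfrac12\langle dx^\flat,dx'^\flat\rangle-\tfrac12\langle\ad x,\ad x'\rangle\\
&=\tfrac14Q(g^{-1})(x^\flat,x'^\flat)-\tfrac12S(g^{-1},g)(x,x'),
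\end{split}
\end{equation}
where $x^\flat=g(x,\cdot)$; see \cite[Section 2]{CdBR} or \cite[Section 1]{Conti}.

\begin{definition}
A metric $g$ on a nilpotent Lie algebra $\g$ is \emph{doubly isotropic} if $Q(g^{-1})=0$ and $S(g^{-1},g)=0$. Equivalently, $d\g^*$ and $\ad\g$ are totally isotropic.
\end{definition}

Doubly isotropic metrics are Ricci-flat by \eqref{eqn:ricci}. On a direct sum, the condition can be checked one block at a time.

\begin{lemma}\label{lemma:blocks}
Let $\g=\bigoplus_a\g_a$ be a direct sum of ideals, over $\R$ or $\C$. Write $h=\sum h_{ab}$ and $\gamma=\sum\gamma_{ab}$, with $h_{ab}\in\g_a\otimes\g_b$ and $\gamma_{ab}\in\g_a^*\otimes\g_b^*$. Then
\[Q(h)=\sum_{a,b}Q(h_{ab}),\qquad S(h,\gamma)=\sum_{a,b}S(h_{ab},\gamma_{ab}).\]
\end{lemma}
\begin{proof}
Write $h$ as a sum of terms $u_r\otimes v_r$, each lying in some $\g_a\otimes\g_b$. Distinct ideals commute, so two terms contribute to $Q(h)$ only if they lie in the same block. If $u_r\otimes v_r\in\g_a\otimes\g_b$, then $[x,u_r]\in\g_a$ and $[x',v_r]\in\g_b$, and only $\gamma_{ab}$ pairs these vectors.
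\end{proof}

Suppose now that $\g=V\oplus Z$ is a real Lie algebra, where $Z$ is central and contains $[\g,\g]$. We will always write
\[q=\dim V,\qquad p=\dim Z,\qquad k=q-p.\]
A metric $g$ determines its restriction $\gamma\in S^2Z^*$ to $Z$, and the component $h\in S^2V$ of $g^{-1}$. The \emph{support} of $h$ is the smallest subspace $W$ such that $h\in W\otimes W$; its dimension is $\rk h$. The next lemma is a version of the usual description of metrics with degenerate center (see \cite{CP}).

\begin{lemma}\label{lemma:twostep}
A pair $(h,\gamma)\in S^2V\times S^2Z^*$ is determined by some metric if and only if
\begin{equation}\label{eqn:ranks}
\rk h-\rk\gamma=k.
\end{equation}
In this case the metric can be chosen so that the support of $h$ is orthogonal to $Z$. A metric is doubly isotropic if and only if $Q(h)=0$ and $S(h,\gamma)=0$.
\end{lemma}
\begin{proof}
Identify $V^*$ with the annihilator of $Z$, which is $(Z^\perp)^\flat$. Then $h$, as a bilinear form on $V^*$, is isometric to the restriction of $g$ to $Z^\perp$. Hence the radicals of $h$ and $\gamma$ both have the dimension of $Z\cap Z^\perp$. This gives $q-\rk h=p-\rk\gamma$, which is \eqref{eqn:ranks}.

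Conversely, write $V=W\oplus L$ and $Z=M\oplus L'$, where $W$ is the support of $h$ and $L'$ is the radical of $\gamma$. By \eqref{eqn:ranks}, $\dim L=\dim L'$. Take the orthogonal sum of $h^{-1}$ on $W$, of $\gamma$ on $M$, and of a metric on $L\oplus L'$ for which $L$ and $L'$ are totally isotropic. This metric determines $(h,\gamma)$.

Finally, $Z$ is central and contains all brackets, so $Q(g^{-1})=Q(h)$ and $S(g^{-1},g)=S(h,\gamma)$.
\end{proof}

\section{Null tensors of large rank}
\label{sec:null}
In this section we solve the equation $Q(h)=0$. We work over $\R$ or $\C$ with an arbitrary skew-symmetric bilinear map $[\,,]\colon V\times V\to Z$ between finite-dimensional spaces, and we set $k=\dim V-\dim Z$. For subspaces $E,E'$ of $V$, we denote by $[E,E']$ the span of their brackets.

We begin by making one of the maps $\ad y=[y,\cdot]$ surjective. The extremal subspace in the proof is the analogue of an ab-maximal subgroup of a $p$-group, a notion that goes back to Thompson (see \cite{ES}). The differentiation along a family of radicals is the classical argument for spaces of matrices of bounded rank.

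\begin{lemma}\label{lemma:surjective}
If $k\geq1$, there are a subspace $E\subset V$ and a nonzero $y\in E$ such that
\[\dim E-\dim[E,E]\geq k,\qquad [y,E]=[E,E].\]
\end{lemma}
\begin{proof}
The inequality holds for $E=V$. Let $E$ have minimal dimension among the subspaces that satisfy it, and put $F=[E,E]$. Since $k\geq1$, we have $E\neq0$. If $F=0$, any nonzero $y\in E$ will do. Assume then that $F\neq0$, and suppose for a contradiction that $[y,E]\neq F$ for all $y\in E$.

For $\xi\in F^*$, let $\omega_\xi$ be the two-form $\xi([\cdot,\cdot])$ on $E$. On the open set where $\ad y\colon E\to F$ has maximal rank, the annihilators of the images form an analytic vector bundle of positive rank. Hence, on a nonempty open set $\mathcal U\subset E$, there is an analytic map $\tau\colon\mathcal U\to F^*\smallsetminus\{0\}$, holomorphic in the complex case, such that
\begin{equation}\label{eqn:tau}
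\omega_{\tau(y)}(y,\cdot)=0.
\end{equation}
Shrinking $\mathcal U$, we can assume that $\omega_{\tau(y)}$ has constant rank. Its radicals $R(y)$ then form a vector bundle.

Fix $y\in\mathcal U$, and let $R=R(y)$ and $T=d\tau_y\colon E\to F^*$. Differentiating \eqref{eqn:tau} in the direction $v$ gives
\[\omega_{Tv}(y,\cdot)+\omega_{\tau(y)}(v,\cdot)=0.\]
Thus $\ker T\subset R$, and
\[\dim R\geq\dim E-\rk T.\]
Next, extend $r_1,r_2\in R$ to local sections of the bundle of radicals, and differentiate the identity $\omega_\tau(r_1,r_2)=0$ in the direction $v$. The terms containing a derivative of $r_1$ or $r_2$ vanish, because the other argument lies in the radical. We are left with $\omega_{Tv}(r_1,r_2)=0$. So the image of $T$ annihilates $[R,R]$, and
\[\dim[R,R]\leq\dim F-\rk T.\]
It follows that $\dim R-\dim[R,R]\geq k$. However, $\tau(y)$ is a nonzero functional on $[E,E]$, so $\omega_{\tau(y)}\neq0$ and $R\neq E$. This contradicts minimality.
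\end{proof}

With $E$ and $y$ as in the lemma, we fix a decomposition
\begin{equation}\label{eqn:decomposition}
E=\Span{y}\oplus K\oplus C,\qquad \ker(\ad y|_E)=\Span{y}\oplus K.
\end{equation}
Then $\ad y$ maps $C$ isomorphically onto $F=[E,E]$, and $\dim K\geq k-1$.

Over $\C$, let $\bar V$ and $\bar Z$ be the conjugate spaces, with $[\bar u,\bar v]=\overline{[u,v]}$. A tensor in $V\otimes\bar V$ is \emph{Hermitian} if it has the form $\sum\pm x_i\otimes\bar x_i$. The $x_i$ can be taken linearly independent, in which case their span is the support and their number is the rank. Formula \eqref{eqn:QS} maps Hermitian tensors on $V$ to Hermitian tensors on $Z$. Over $\R$ the bars are to be ignored, and Hermitian means symmetric.

\begin{proposition}\label{prop:null}
There is a Hermitian tensor $h\in V\otimes\bar V$ such that
\[Q(h)=0,\qquad \rk h\geq\dim V-\dim Z.\]
If $k\geq1$ and the bracket vanishes on no $k$-dimensional subspace of $V$, we can assume in addition that $\rk h>k$ and that the support of $h$ contains vectors $u,v$ with $[u,v]\neq0$.
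\end{proposition}
\begin{proof}
If $k\leq0$, take $h=0$. Otherwise, consider \eqref{eqn:decomposition}, and let $h_0=\sum v_i\otimes\bar v_i$, where $\{v_i\}$ is a basis of $K$. For $t\in\R$ and $\phi$ a Hermitian tensor on $C$, set
\[h=y\otimes\bar y+t(h_0+\phi).\]
Let $\Lambda=\ad y\otimes\overline{\ad y}$. Since $[y,y]=0$ and $\Lambda h_0=0$, we have
\begin{equation}\label{eqn:ift}
Q(h)=t\bigl(2\Lambda\phi+t\,Q(h_0+\phi)\bigr).
\end{equation}
The expression in parentheses is a Hermitian tensor on $F$, and it vanishes at $(t,\phi)=(0,0)$. Its derivative with respect to $\phi$ at that point is $2\Lambda$, an isomorphism from the Hermitian tensors on $C$ to those on $F$. By the implicit function theorem, for small $t$ there is a solution $\phi=\phi(t)$ of $Q(h)=0$. For $t\neq0$, the tensor $h$ is block diagonal relative to \eqref{eqn:decomposition}, and
\[\rk h=1+\dim K+\rk\phi\geq k+\rk\phi.\]

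Under the additional hypothesis, the bracket does not vanish on the space $\Span{y}\oplus K$, so $[K,K]\neq0$. Then $Q(h_0)=\sum[v_i,v_j]\otimes\overline{[v_i,v_j]}$ is nonzero, and \eqref{eqn:ift} forces $\phi\neq0$. Hence $\rk h>k$, and the support of $h$ contains $K$.
\end{proof}

\section{Metrics on two-step nilpotent Lie algebras}
\label{sec:twostep}
In this section we combine Lemma~\ref{lemma:twostep} with Proposition~\ref{prop:null}. Since $\rk h$ may exceed $k$, condition \eqref{eqn:ranks} generally requires $\gamma$ to be nonzero. We make $S(h,\gamma)$ vanish by placing $h$ and $\gamma$ in different blocks.

\begin{theorem}\label{thm:complex}
Let $\n$ be a complex nilpotent Lie algebra of step at most two. Then the underlying real Lie algebra has a doubly isotropic, hence Ricci-flat, metric.
\end{theorem}
\begin{proof}
Write $\n=V\oplus Z$, where $Z=[\n,\n]$ and $V$ is a complex complement, and let $p,q$ denote their complex dimensions, $p=\dim_\C Z$ and $q=\dim_\C V$. Proposition~\ref{prop:null} gives a Hermitian tensor $h_1\in V\otimes\bar V$ with $Q(h_1)=0$, whose rank $w$ satisfies $q-p\leq w\leq q$. Then $m=w-q+p$ lies between $0$ and $p$, so we can choose a complex bilinear symmetric form $\gamma_1$ of rank $m$ on $Z$.

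The complexification of the real Lie algebra underlying $\n$ is the direct sum of ideals $\n\oplus\bar\n$. Set
\[h=h_1+\bar h_1\in(V\otimes\bar V)\oplus(\bar V\otimes V),\qquad \gamma=\gamma_1+\bar\gamma_1=2\re\gamma_1.\]
These are real symmetric tensors of ranks $2w$ and $2m$. Since $2w-2m=2q-2p$, they are determined by a metric, by Lemma~\ref{lemma:twostep}.

Now apply Lemma~\ref{lemma:blocks} to $\n\oplus\bar\n$. We find
\[Q(h)=Q(h_1)+\overline{Q(h_1)}=0.\]
The diagonal blocks of $h$ and the off-diagonal blocks of $\gamma$ are zero, so $S(h,\gamma)=0$.
\end{proof}

\begin{example}
Let $\n$ be the complex Heisenberg Lie algebra of complex dimension five, with $[e_1,e_2]=[e_3,e_4]=e_5$ and dual basis $\theta^1,\dotsc,\theta^5$. Here $k=3$, and we can take $y=e_1$, $K=\Span{e_3,e_4}$ and $C=\Span{e_2}$. Equation \eqref{eqn:ift} is solved by $\phi=-t\,e_2\otimes\bar e_2$. Setting $t=1$, we obtain the Ricci-flat metric
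\[|\theta^1|^2-|\theta^2|^2+|\theta^3|^2+|\theta^4|^2+\re\bigl((\theta^5)^2\bigr).\]
\end{example}

The same idea applies to the powers of a real Lie algebra. We denote by $x^a$ the copy of $x\in\g$ in the $a$-th summand of $\g^N$.

\begin{theorem}\label{thm:square}
Let $\g$ be a real nilpotent Lie algebra of step at most two. For every $N\geq2$, the Lie algebra $\g^N$ has a doubly isotropic, hence Ricci-flat, metric.
\end{theorem}
\begin{proof}
Write $\g=V\oplus Z$ with $Z=[\g,\g]$. Take $h_1\in S^2V$ of rank $w\geq q-p$ with $Q(h_1)=0$, and $\gamma_1\in S^2Z^*$ of rank $m=w-q+p$. Define $h$ and $\gamma$ on $V^N$ and $Z^N$ by
\[h_{ab}=\delta_{ab}\,h_1,\qquad \gamma_{ab}=(1-\delta_{ab})\,\gamma_1.\]
The $N\times N$ matrix $(1-\delta_{ab})$ has eigenvalues $N-1$ and $-1$, so it is invertible. Thus $h$ and $\gamma$ have ranks $Nw$ and $Nm$, and \eqref{eqn:ranks} holds for $\g^N$. By Lemma~\ref{lemma:blocks}, $Q(h)=0$ and $S(h,\gamma)=0$.
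\end{proof}

These metrics are in general not flat.

\begin{proposition}\label{prop:nonflat}
Let $\g$ be a real or complex two-step nilpotent Lie algebra in which every abelian ideal has dimension less than $\dim\g/[\g,\g]$. Then the metrics of Theorems~\ref{thm:complex} and~\ref{thm:square} can be chosen to be nonflat.
\end{proposition}
\begin{proof}
The hypothesis implies that $k\geq1$. It also implies that the bracket vanishes on no $k$-dimensional subspace of $V$, since adding $Z$ to such a subspace would give an abelian ideal of dimension $q$. By Proposition~\ref{prop:null}, we can assume that $m\geq1$, and that the support of $h_1$ contains $u,v$ with $z=[u,v]\neq0$. Choose $\gamma_1$ so that $\gamma_1(z,z)=1$.

Put $(x,x')=(u,v)$ in the complex case, and $(x,x')=(u^1+u^2,v^1+v^2)$ in the case of $\g^N$. In both cases $g([x,x'],[x,x'])=2$. By Lemma~\ref{lemma:twostep}, we can assume that $x$ and $x'$ are orthogonal to the commutator. The Koszul formula then gives
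\[\nabla_{x'}x'=0,\qquad \nabla_xx'=-\nabla_{x'}x=\tfrac12[x,x'],\qquad g(\nabla_{[x,x']}x',x)=\tfrac12g([x,x'],[x,x']).\]
With the convention $R(x,x')=[\nabla_x,\nabla_{x'}]-\nabla_{[x,x']}$, it follows that
\[g(R(x,x')x',x)=-\tfrac34g([x,x'],[x,x'])\neq0.\qedhere\]
\end{proof}

The hypothesis of Proposition~\ref{prop:nonflat} holds for a generic bracket as soon as $k\geq4$ and $p\geq1$. Indeed, vanishing on a given $k$-dimensional subspace of $V$ imposes $p\binom k2$ linear conditions on the bracket, whereas these subspaces depend on $kp$ parameters.

A single real factor suffices when the rank of $h$ can be made exactly $k$.

\begin{proposition}\label{prop:real}
Let $\g=V\oplus Z$ be a real Lie algebra, with $Z$ central and containing $[\g,\g]$. If $q\leq p+4$ or $q\geq3p+1$, then $\g$ has a doubly isotropic metric.
\end{proposition}
\begin{proof}
If $k\leq0$, take $h=0$ and any $\gamma$ of rank $-k$. If $k\geq1$, we take $\gamma=0$, and we need $h$ of rank $k$ with $Q(h)=0$. We use \eqref{eqn:decomposition}, and write $u^2=u\otimes u$ and $u\odot v=u\otimes v+v\otimes u$.

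For $k=1,2,3$, take respectively
\[y^2,\qquad y^2+u^2,\qquad y\odot u+v^2,\]
with $u,v$ linearly independent in $K$. Each term of $Q(h)$ has a factor in $[y,\Span{y}\oplus K]=0$.

For $k=4$, take $u,v$ linearly independent in $K$, and $x\in E$ with $[y,x]=[u,v]$. If $[u,v]=0$, choose $x$ in $K$ and independent of $u,v$. In either case $h=y\odot x+u^2+v^2$ has rank four, and $Q(h)=2[u,v]^2-2[y,x]^2=0$.

Finally, suppose $k\geq2p+1$. Let $c_1,\dotsc,c_f$ be a basis of $C$, so that $f\leq p$ and $k-1-f\geq f$. Choose linearly independent $v_1,\dotsc,v_{k-1-f}$ in $K$, and set
\[h_0=\sum_{i\leq f}c_i\odot v_i+\sum_{i>f}v_i^2.\]
Then $\Lambda h_0=0$, so \eqref{eqn:ift} holds for this $h_0$ and is solved as before. For every $\phi\in S^2C$, the tensor $h_0+\phi$ has rank $k-1$. Hence the solution has rank $k$.
\end{proof}

\begin{remark}
The case $q\leq p+4$ should be compared with the known results for large center. For nice Lie algebras of any step, \cite[Proposition 3.1]{CdBR} gives an arrow-breaking involution when $q\leq p+3$, where $p$ is the dimension of the center and $q$ its codimension. That bound is sharp for arrow-breaking involutions, already in step two \cite[Example 3.3]{CdBR}.
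\end{remark}

\section{Metrics on powers of nilpotent Lie algebras}
\label{sec:powers}
In this section we turn to higher step. All Lie algebras are real, and the summands of $\g^N$ are indexed by $\Z/N\Z$. With enough summands, one can arrange that no block of the metric has more than one nonzero entry.

\begin{theorem}\label{thm:power}
Let $\g$ be a nilpotent Lie algebra of dimension $n$. For every $N\geq n$, the Lie algebra $\g^N$ has a doubly isotropic, hence Ricci-flat, metric.
\end{theorem}
\begin{proof}
Choose a basis $e_1,\dotsc,e_n$ such that $[\g,e_i]\subset\Span{e_j\mid j>i}$. Define $g$ by
\[g(e_i^a,e_i^b)=1\quad\text{if }a+b\equiv i\pmod N,\]
all other scalar products of basis vectors being zero. The matrix of $g$ is a symmetric permutation matrix, so it is its own inverse. Since $N\geq n$, for given $a,b$ there is at most one $i$ with $a+b\equiv i$. The corresponding blocks of $g^{-1}$ and $g$ are therefore either zero, or $e_i\otimes e_i$ and $e^i\otimes e^i$, where $\{e^i\}$ is the dual basis of $\g^*$. We have $[e_i,e_i]=0$ and $e^i([\g,e_i])=0$, so Lemma~\ref{lemma:blocks} applies.
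\end{proof}

\begin{remark}
If the basis is nice, the permutation $e_i^a\mapsto e_i^{i-a}$ sends distinct nodes of the same summand to different summands. It is therefore arrow-breaking in the sense of \cite{CdBR}.
\end{remark}

When the commutator is abelian, Proposition~\ref{prop:null} again gives an exponent that is independent of the dimension. The vectors outside the support of the null tensor are paired with the commutator of the next summand, in the antidiagonal manner of \cite{Conti}.

\begin{theorem}\label{thm:metabelian}
Let $\g$ be a nilpotent Lie algebra such that $[\g,\g]$ is abelian; for instance, let $\g$ have step three. For every $N\geq4$, the Lie algebra $\g^N$ has a doubly isotropic, hence Ricci-flat, metric.
\end{theorem}
\begin{proof}
Let $D=[\g,\g]$, and let $V$ be a complement of $D$. Apply Proposition~\ref{prop:null} to the bracket $V\times V\to D$. We obtain a tensor
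\[h_1=\sum_j\varepsilon_j\,x_j\otimes x_j,\qquad \varepsilon_j=\pm1,\qquad Q(h_1)=0,\]
where $\{x_j\}$ is a basis of a subspace $W$ of codimension at most $\dim D$ in $V$.

Complete $\{x_j\}$ to a basis of $\g$ with vectors $u_1,\dotsc,u_M$. List first a basis of a complement of $W$ in $V$, and then a basis of $D$ in which $\ad\g$ is strictly triangular. Setting $c=(M+1)/2$, we have
\begin{equation}\label{eqn:triangular}
[\g,u_i]\subset\Span{u_l\mid l>i}\ \text{ for all } i,\qquad u_i\in D\ \text{ for } i\geq c.
\end{equation}

Define two involutions $\pi,\rho$ of $\Z/N\Z$ by
\begin{align*}
\pi&=\mathrm{id}, & \rho&=(0\ 1)(2\ 3)\dotsm(N-2\ \ N-1) &&\text{for $N$ even,}\\
\pi&=(0\ 2), & \rho&=(1\ 2)(3\ 4)\dotsm(N-2\ \ N-1) &&\text{for $N$ odd.}
\end{align*}
Since $N\geq4$, no unordered pair $\{a,\pi(a)\}$ is of the form $\{b,b+1\}$ or $\{b,\rho(b)\}$. Let $g$ be the symmetric form whose nonzero scalar products on the basis are
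\[g(x_j^a,x_j^{\pi(a)})=\varepsilon_j,\qquad g(u_i^a,u_{M+1-i}^{a+1})=1\ \text{ for } i<c,\qquad g(u_c^a,u_c^{\rho(a)})=1,\]
the last ones being present only if $M$ is odd. Each basis vector has exactly one partner, so the matrix of $g$ is its own inverse.

Write $h=g^{-1}$, and let $\{\xi^j,\eta^i\}$ be the basis of $\g^*$ dual to $\{x_j,u_i\}$. Up to exchanging $a$ and $b$, the nonzero blocks are of two kinds.

\emph{i)} $h_{ab}=h_1$ and $g_{ab}=\sum\varepsilon_j\xi^j\otimes\xi^j$. Then $Q(h_{ab})=0$ by construction. Moreover $S(h_{ab},g_{ab})=0$, because the $\xi^j$ vanish on $D$.

\emph{ii)} For some set $I$ of indices $i\leq c$,
\[h_{ab}=\sum_{i\in I}u_i\otimes u_{M+1-i},\qquad g_{ab}=\sum_{i\in I}\eta^i\otimes\eta^{M+1-i}.\]
By \eqref{eqn:triangular}, the second factors in $h_{ab}$ lie in the abelian ideal $D$, so $Q(h_{ab})=0$. Again by \eqref{eqn:triangular}, each $g_{ab}([x,u_i],[x',u_{M+1-i}])$ is a linear combination of terms $g_{ab}(u_l,u_{l'})$ with $l+l'>M+1$, and these vanish. Hence $S(h_{ab},g_{ab})=0$.

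The statement now follows from Lemma~\ref{lemma:blocks}.
\end{proof}

Left-invariant metrics descend to quotients $\Gamma\backslash G$, so we obtain:

\begin{corollary}
Let $X=\Gamma\backslash G$ be a compact nilmanifold. Then $X^N$ has a locally homogeneous Ricci-flat pseudoriemannian metric for every $N\geq\dim X$. The same holds for every $N\geq4$ if $G$ is metabelian, for every $N\geq2$ if $G$ has step two, and for every $N\geq 1$ if $G$ is a complex Lie group of step two.
\end{corollary}

\section{Lie algebras without doubly isotropic metrics}
\label{sec:none}
In this section we show that Theorem~\ref{thm:square} fails for $N=1$ if the metric is required to be doubly isotropic. Fix real vector spaces $V$ and $Z$ of dimensions $q$ and $p\geq1$. Each $\mu$ in $\mathcal T=\Lambda^2V^*\otimes Z$ defines a Lie algebra $\g_\mu=V\oplus Z$ with $Z$ central, and we write $Q_\mu$, $S_\mu$ for the corresponding maps \eqref{eqn:QS}. The second step of the following proof is the usual count of common isotropic subspaces (see \cite{BGH}).

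\begin{theorem}\label{thm:none}
Suppose that $k=q-p$ is positive and
\[4k\leq p,\qquad 4p\leq k(k-1);\]
for instance, let $(p,q)=(68,85)$. Then for almost every $\mu\in\mathcal T$ the Lie algebra $\g_\mu$ has no doubly isotropic metric.
\end{theorem}
\begin{proof}
The hypotheses imply $k\geq17$, $p\geq68$ and $q\leq5p/4$. By Lemma~\ref{lemma:twostep}, a doubly isotropic metric on $\g_\mu$ gives a pair $(h,\gamma)$ of ranks $w$ and $m=w-k$ such that
\[Q_\mu(h)=0,\qquad S_\mu(h,\gamma)=0.\]
Let $W$ be the support of $h$. We derive three consequences, each valid for all such pairs when $\mu$ lies outside a set of measure zero.

\emph{i) The space $\mu(W,W)$ is contained in the radical of $\gamma$.} On $\mathcal T\times S^2V\times S^2Z^*$, consider the polynomial
\[f(\mu,h,\gamma)=\gamma(Q_\mu(h)).\]
Its partial derivatives with respect to $\gamma$ and $h$ are $Q_\mu(h)$ and $2S_\mu(h,\gamma)$. So $f$, $\partial_hf$ and $\partial_\gamma f$ all vanish at $(\mu,h,\gamma)$. If $\partial_\mu f\neq0$, this point lies on the smooth hypersurface $\{f=0,\ df\neq0\}$, and it is a critical point of the projection of this hypersurface to $\mathcal T$. By Sard's theorem, for almost every $\mu$ this does not happen. Hence $\partial_\mu f=0$.

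Write $h=\sum\varepsilon_ix_i\otimes x_i$, where $\{x_i\}$ is a basis of $W$ and $\varepsilon_i=\pm1$. Then
\[f=2\sum_{i<j}\varepsilon_i\varepsilon_j\,\gamma(\mu(x_i,x_j),\mu(x_i,x_j)).\]
The vectors $\mu(x_i,x_j)$, $i<j$, can be varied independently. So $\partial_\mu f=0$ means that they all lie in the radical of $\gamma$.

\emph{ii) We have $m\binom w2\leq(p^2+q^2)/4$.} For a given subspace $W\subset V$ of dimension $w$ and a given subspace $Z_1\subset Z$ of codimension $m$, the inclusion $\mu(W,W)\subset Z_1$ imposes $m\binom w2$ independent linear conditions on $\mu$. The pairs $(W,Z_1)$ form a manifold of dimension
\[w(q-w)+m(p-m)\leq(p^2+q^2)/4.\]
If the number of conditions exceeds this dimension, the brackets $\mu$ that admit such a pair form a set of measure zero. The claim thus follows from \emph{i)}.

\emph{iii) We have $wq>p^2/2$.} Fix $h$ of rank $w\geq k$, and put $\nu=\binom w2$, so that $\nu\geq2p$. The tensor $h$ induces a nondegenerate scalar product on $\Lambda^2W^*$. The equation $Q_\mu(h)=0$ says that the linear map
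\[Z^*\to\Lambda^2W^*,\qquad \xi\mapsto\xi\circ\mu|_W\]
has totally isotropic image. The totally isotropic subspaces of dimension $j\leq p$ form a manifold of dimension $j(\nu-j)-\binom{j+1}2$, if there are any. The maps whose image is such a subspace therefore have codimension
\[(p-j)(\nu-j)+\binom{j+1}2\geq(p-j)p+\binom{j+1}2\geq\binom{p+1}2.\]
It follows that the semialgebraic set $\{\mu\mid Q_\mu(h)=0\}$ has codimension at least $\binom{p+1}2$ in $\mathcal T$. The tensors of rank $w$ form a manifold of dimension $wq-\binom w2$. So, for almost every $\mu$, a solution of rank $w\geq k$ can exist only if $wq\geq\binom{p+1}2$.

By \emph{iii)}, $w>2p/5$, and hence $m=w-k>3p/20$. Since $p\geq68$,
\[m\binom w2>\frac{3p^2}{100}\left(\frac{2p}5-1\right)>\frac34p^2>\frac{41}{64}p^2\geq\frac{p^2+q^2}4,\]
which contradicts \emph{ii)}.
\end{proof}

\begin{remark}
The set of $\mu$ for which $\g_\mu$ has a doubly isotropic metric is semialgebraic. Having measure zero, it is contained in a proper algebraic subset of $\mathcal T$. So there are rational brackets, and hence compact nilmanifolds, to which Theorem~\ref{thm:none} applies. On these Lie algebras no Ricci-flat metric can be obtained from an arrow-breaking involution \cite{CdBR}, or from the gradings and filtrations of \cite{Conti}, since all such metrics are doubly isotropic. Their squares and their complexifications do have doubly isotropic metrics, by Theorems~\ref{thm:square} and~\ref{thm:complex}.

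Theorem~\ref{thm:none} is not a counterexample to the question of \cite{CdBR}, because it does not exclude metrics for which the two terms in \eqref{eqn:ricci} are nonzero and cancel.
\end{remark}

\end{document}
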